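# Three shears: a short proof that every conformal minimal surface is isotopic to the real part of a null curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón and Forstnerič proved that every conformal minimal immersion of an open Riemann surface into $\mathbb R^3$ is isotopic to the real part of a holomorphic null curve, and that a nonflat one is isotopic to a complete one with any prescribed flux. We give a short proof of both statements. The isotopy consists of three arcs of the form $u+tv+t^2w$, each given by an explicit formula in a single holomorphic function. The only approximation theorem used is Mergelyan's, for scalar functions and without parameters.

## 1. Introduction

Let $M$ be an open Riemann surface of arbitrary topological type. We take $M$ connected, since components can be treated separately. The *flux* of a conformal minimal immersion $u:M\to\mathbb R^3$ is the homomorphism
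$$\operatorname{Flux}_u:H_1(M;\mathbb Z)\to\mathbb R^3,\qquad C\mapsto\int_C d^cu .$$
The immersion is *flat* if its image lies in a plane. An *isotopy* is a smooth family $u_t$, $t\in[0,1]$, of conformal minimal immersions $M\to\mathbb R^3$. The main results of Alarcón and Forstnerič [1] are the following.

**Theorem A** ([1, Theorem 1.1]). *Every conformal minimal immersion $u:M\to\mathbb R^3$ is isotopic to the real part of a holomorphic null curve $M\to\mathbb C^3$.*

**Theorem B** ([1, Theorem 1.2]). *If $u$ is nonflat and $\mathfrak p:H_1(M;\mathbb Z)\to\mathbb R^3$ is a homomorphism, there is an isotopy $u_t$ such that $u_0=u$, $u_1$ is complete and $\operatorname{Flux}_{u_1}=\mathfrak p$. If $u$ is complete, all $u_t$ can be chosen complete.*

### Earlier proofs

The proof of Theorem A in [1] deforms loops in the null quadric, embeds them in period dominating sprays, and applies the parametric Oka principle. Forstnerič and Lárusson [9] extended the theorem to a parametric h-principle using convex integration.

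The simplest earlier proof I know is due to Alarcón, Forstnerič and López [2, Theorem 1.5 and Corollary 1.6]; see also [3]. They multiply $\partial u$ by a family of zero-free functions $h_t$, which also preserves the Gauss map. This requires a lemma of convex integration type for families of paths, period dominating families of multipliers, and approximation of families of maps into $\mathbb C^*$.

For Theorem B, [1] also uses the Oka principle for sections of ramified maps, and López–Ros deformations on Jorge–Xavier labyrinths. Alarcón and Lárusson [4] proved a strong parametric version, again with labyrinths. Vrhovnik [14] showed that $u_1$ can be made proper.

### What is new

These proofs construct a whole family of maps by successive approximation, and every member must avoid zero and have the right periods. We obtain the family from a formula instead.

**Theorem C.** *Let $u:M\to\mathbb R^3$ be a nonflat conformal minimal immersion, $e\in\mathbb R^3$ a unit vector, and $q:H_1(M;\mathbb Z)\to\mathbb R$ a homomorphism. There are harmonic maps $v,w:M\to\mathbb R^3$ such that the maps*
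$$u_t=u+tv+t^2w,\qquad t\in\mathbb R,$$
*have the following properties.*

*(a) Each $u_t$ is a nonflat conformal minimal immersion with flux $\operatorname{Flux}_u+t\,q\,e$.*

*(b) $u_t$ is complete for every $t\ne0$.*

I have not found this statement in the literature. To prove it we replace the Gauss map $g$ by $g+th$ and keep the Weierstrass form $\phi_1-i\phi_2$ fixed. This shear creates no branch points, whatever the holomorphic function $h$ is. Three simplifications follow.

* We need one function, independent of $t$. No family is approximated, and smoothness in $t$ is evident.
* The values of $h$ are unrestricted, so no Oka theory is needed. Convex integration is replaced by solving one quadratic equation.
* Since $h$ may have zeros, it can be small on a compact set and large on whole annuli surrounding it. This gives completeness without labyrinths.

Theorem A is proved in §§2–3, and §4 adds what is needed for Theorem B. We do not reprove the further refinements in [2, 3, 4, 9, 14].

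For constant $h$ the shear is a classical parabolic Goursat transformation; see [11]. Letting such a constant become a function is familiar from the López–Ros deformation, as used in [4]. The scheme of approximating and then correcting periods, used in §3, goes back to Gunning and Narasimhan [10].

## 2. The shear

We use the Weierstrass representation [13]. The map $u\mapsto\Phi=2\partial u$ identifies conformal minimal immersions, up to translation, with the nowhere vanishing holomorphic $\mathbb C^3$-valued 1-forms $\Phi=(\phi_1,\phi_2,\phi_3)$ that have imaginary periods and satisfy $\sum\phi_j^2=0$. We have $u=\operatorname{Re}\int\Phi$, the periods of $\Phi$ are $i\operatorname{Flux}_u$, and the induced metric is $\frac12|\Phi|^2$. If the flux vanishes, $u$ is the real part of the null curve $\int\Phi$.

Make the linear change of coordinates
$$\alpha=\phi_1-i\phi_2,\qquad\beta=\phi_3,\qquad\gamma=-\phi_1-i\phi_2 .$$
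Then $\sum\phi_j^2=\beta^2-\alpha\gamma$. Linear independence of forms will always be over $\mathbb C$.

**Flat immersions.** If $u$ is flat, then after a rotation $\phi_3=0$, so $\phi_2=\pm i\phi_1$. Both $\phi_1$ and $\phi_2$ have imaginary periods, so all periods vanish. Thus Theorem A is trivial for flat $u$.

Moreover, *$u$ is flat if and only if $\alpha$ and $\beta$ are linearly dependent.* Indeed, we have just seen that for flat $u$ all components of $\Phi$ are constant multiples of one form. Conversely, if $\alpha=0$ then $\beta=0$, and if $\alpha\neq0$ and $\beta=\lambda\alpha$ then $\gamma=\lambda^2\alpha$. In either case $\Phi=a\,\omega$ with $a\in\mathbb C^3$ and $\omega$ a scalar form. So $du$ takes values in the plane spanned by $\operatorname{Re}a$ and $\operatorname{Im}a$.

The analytic input is the following lemma, proved in §3.

**Lemma 1.** *Let $\alpha,\beta$ be linearly independent holomorphic 1-forms on $M$, and let $c:H_1(M;\mathbb Z)\to\mathbb C^3$ be a homomorphism. There is $h\in\mathcal O(M)$ such that $\alpha,\beta,h\alpha$ are linearly independent and*
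$$\int_C(h\alpha,\ h\beta,\ h^2\alpha)=c(C)\qquad\text{for every loop }C .$$

**Proof of Theorem C(a).** Rotate so that $e=(0,0,1)$, and take $h$ from Lemma 1 with $c=(iq,0,0)$. Let $\Phi_t$ be the form whose new coordinates are
$$(\alpha_t,\beta_t,\gamma_t)=(\alpha,\ \ \beta+th\alpha,\ \ \gamma+2th\beta+t^2h^2\alpha).\tag{1}$$
Then $\beta_t^2-\alpha_t\gamma_t=\beta^2-\alpha\gamma=0$. At each point of $M$, (1) is a triangular linear substitution with unit diagonal, so $\Phi_t$ vanishes nowhere.

In the original coordinates,
$$\Phi_t=\Phi+t\,(-h\beta,\ ih\beta,\ h\alpha)+\tfrac12t^2\,(-h^2\alpha,\ ih^2\alpha,\ 0).$$
Its periods are $i(\operatorname{Flux}_u+tqe)$. Hence $u_t=\operatorname{Re}\int\Phi_t$, normalized to agree with $u$ at a base point, is a conformal minimal immersion of the required form and flux. It is nonflat because $\alpha$ and $\beta+th\alpha$ are independent. ∎

**Proof of Theorem A.** Let $u$ be nonflat, and let $\mathfrak p:H_1(M;\mathbb Z)\to\mathbb R^3$ be any homomorphism. Apply Theorem C(a) three times in succession, with $t\in[0,1]$, each time starting at the endpoint of the previous arc. At the $k$-th step let $e$ be the $k$-th coordinate vector and $q$ the $k$-th component of $\mathfrak p-\operatorname{Flux}_u$.

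Reparametrize each arc by a smooth increasing bijection of $[0,1]$ whose derivatives all vanish at both ends. The three arcs then join to a smooth isotopy from $u$ to an immersion with flux $\mathfrak p$. Taking $\mathfrak p=0$ proves the theorem. ∎

## 3. Proof of Lemma 1

### Two classical facts

A compact set $S\subset M$ is *Runge* if $M\setminus S$ has no relatively compact component. Let $A(S)$ be the Banach space of continuous functions on $S$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_S$.

**Mergelyan's theorem** (Bishop [6]; see also [8]). *If $S$ is Runge, the restrictions of functions in $\mathcal O(M)$ are dense in $A(S)$.*

**Handle decomposition.** There is an exhaustion $K_0\Subset K_1\Subset\cdots$ of $M$ by smoothly bounded compact Runge sets, with $K_0$ a disc, and a set $J$ of positive integers, with the following properties.

* For $n\in J$ there is a smooth arc $E_n$ in the interior of $K_n$ that meets $K_{n-1}$ exactly in its endpoints. The set $S_n=K_{n-1}\cup E_n$ is Runge, and a path in $K_{n-1}$ closes $E_n$ to a loop $C_n$.
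* The loops $C_n$, $n\in J$, form a basis of $H_1(M;\mathbb Z)$.

For $n\notin J$ we put $S_n=K_{n-1}$.

This is the usual Morse-theoretic exhaustion [12, §3]. The $K_n$ are regular sublevel sets of a strictly subharmonic Morse exhaustion function, passing at most one critical point at a time. They are Runge by the maximum principle. The set $J$ records the steps at which a 1-handle is attached with both ends on one component, and $E_n$ is the core of that handle. Then $K_n\setminus S_n$ is a collar of $\partial K_n$, so $S_n$ is Runge too. The other steps do not change $H_1$.

A *bump* on a smooth arc $I$ will mean a continuous complex function on $I$ vanishing at its endpoints. A bump on a subarc of $E_n$, extended by zero, belongs to $A(S_n)$. By the identity theorem:

$(*)$ *If a holomorphic 1-form $\omega$ on $M$ satisfies $\int_Ik\omega=0$ for all bumps $k$ on an arc $I$, then $\omega=0$.*

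### The induction

For $j\in J$ write
$$P_j(f)=\int_{C_j}(f\alpha,\ f\beta,\ f^2\alpha).$$
The space $V=\{f\in\mathcal O(M):f\alpha\in\mathbb C\alpha+\mathbb C\beta\}$ has dimension at most two. So we can choose $h_0\in\mathcal O(M)$ at distance greater than $1$ from $V$ in the norm $\|\cdot\|_{K_0}$. We shall construct $h_n\in\mathcal O(M)$, $n\ge1$, with
$$\|h_n-h_{n-1}\|_{K_{n-1}}<2^{-n},\qquad P_j(h_n)=c(C_j)\quad(j\in J,\ j\le n).\tag{2}$$
The limit $h=\lim h_n$ then has the required periods. It lies outside $V$ because $\|h-h_0\|_{K_0}\le1$, so it proves the lemma.

Suppose $h_0,\dots,h_{n-1}$ have been constructed. For the same reason $h_{n-1}\notin V$, that is, $\alpha,\beta,h_{n-1}\alpha$ are independent.

**Step 1: the new period.** We find $f\in A(S_n)$ that equals $h_{n-1}$ on $K_{n-1}$ and satisfies $P_j(f)=c(C_j)$ for all $j\in J$ with $j\le n$. If $n\notin J$, take $f=h_{n-1}$.

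If $n\in J$, fix a proper closed subarc $I\subset E_n$. By $(*)$, the linear map
$$\ell(k)=\int_I(k\alpha,\ k\beta)$$
from bumps on $I$ to $\mathbb C^2$ is onto. Choose a bump $k_0$ such that the first two components of $P_n(h_{n-1}+k_0)$ are those of $c(C_n)$.

There is also a bump $k\in\ker\ell$ with $\int_Ik^2\alpha\ne0$. To see this, take five narrow nonnegative bumps with disjoint supports, at points where $\alpha\neq0$. Multiply them by complex constants to get bumps $k_1,\dots,k_5$ with $\int_Ik_r^2\alpha=1$. On their span, $\int_Ik^2\alpha$ is the quadratic form $x_1^2+\dots+x_5^2$. A subspace on which this form vanishes lies in its own orthogonal complement, so has dimension at most two. But $\ker\ell$ meets the span in dimension at least three.

Put $f=h_{n-1}+k_0+sk$ with $s\in\mathbb C$. The first two components of $P_n(f)$ are correct for every $s$. The third is a polynomial of degree exactly two in $s$, so it is correct for some $s$.

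**Step 2: the period map is a submersion at $f$.** The map $P=(P_j)_{j\in J,\,j\le n}$ is a continuous polynomial map from $A(S_n)$ to some $\mathbb C^N$. Its derivative at $f$ is
$$L(g)=\Big(\int_{C_j}g\,(\alpha,\ \beta,\ 2f\alpha)\Big)_j .$$
We claim that $L(\mathcal O(M))=\mathbb C^N$. Otherwise there are vectors $\lambda_j\in\mathbb C^3$, not all zero, such that
$$\sum_j\int_{C_j}g\;\lambda_j\cdot(\alpha,\ \beta,\ 2f\alpha)=0\qquad\text{for all }g\in\mathcal O(M).\tag{3}$$
Let $m$ be the largest index with $\lambda_m\ne0$. The loops $C_j$ with $j\le m$ lie in $S_m$, so by Mergelyan's theorem (3) holds for all $g\in A(S_m)$.

Take for $g$ the bumps on a subarc of $E_m$ on which $f=h_{n-1}$. They vanish on the earlier loops, which lie in $K_{m-1}$. Hence $(*)$ gives $\lambda_m\cdot(\alpha,\beta,2h_{n-1}\alpha)=0$. This contradicts independence and proves the claim.

**Step 3: approximate and correct.** Choose a subspace $W\subset\mathcal O(M)$ that $L$ maps isomorphically onto $\mathbb C^N$. By Mergelyan's theorem there is a sequence $f_\nu\in\mathcal O(M)$ converging to $f$ uniformly on $S_n$.

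Apply the implicit function theorem to the map $(\varphi,g)\mapsto P(\varphi+g)$ on $A(S_n)\times W$, at the point $(f,0)$. For large $\nu$ it gives $g_\nu\in W$ with
$$P(f_\nu+g_\nu)=P(f),\qquad g_\nu\to0 .$$
Then $h_n=f_\nu+g_\nu$ satisfies (2) for all large $\nu$. ∎

This completes the proof of Theorem A.

## 4. Completeness

A metric on $M$ is complete if every divergent path, meaning one that leaves every compact set, has infinite length. We shall achieve this by adding a high power of one function in Step 3.

The existence of that function is classical; for instance, it follows from Ahlfors [5]. We include a direct proof, using a device of Bishop [7].

**Lemma 2.** *For each $n\geq 1$ there is $F\in\mathcal O(M)$ with $|F|<1$ on $S_n$ and $|F|>1$ on $\partial K_n$.*

*Proof.* Write $\partial K_n=B_1\cup B_2$, where each $B_r$ consists of one proper closed arc from each boundary circle. Removing disjoint smooth compact arcs does not disconnect a surface, so $S_n\cup B_r$ is Runge. Mergelyan's theorem gives $F_r\in\mathcal O(M)$ with $|F_r|<\frac12$ on $S_n$ and $|F_r|>2$ on $B_r$.

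Give the Riemann sphere the chordal distance
$$\operatorname{dist}(a/b,\lambda)=\frac{|a-\lambda b|}{\sqrt{|a|^2+|b|^2}\,\sqrt{1+|\lambda|^2}} .$$
The map $z\mapsto z^m$ stretches lengths by the factor $m(|z|^{m-1}+|z|^{m+1})/(1+|z|^{2m})\le m$. So the image of $\partial K_n$ under $(F_1/F_2)^m$ has length $O(m)$, and its $m^{-2}$-neighbourhood has area $O(1/m)$.

For large $m$ this neighbourhood misses some $\lambda$ with $|\lambda|\le1$. Then $F=F_1^m-\lambda F_2^m$ satisfies $|F|\ge m^{-2}2^m>1$ on $\partial K_n$, and $|F|<1$ on $S_n$. ∎

**Lemma 3.** *In Lemma 1 one can choose $h$ so that $\int_\sigma|h\alpha+s\beta|=\infty$ for every $s\in\mathbb C$ and every divergent path $\sigma$.*

*Proof.* Choose the regular levels defining the $K_n$ so that $\alpha$ has no zeros on any $\partial K_n$. At stage $n$, take $F$ from Lemma 2. Let $R_n\subset K_n\setminus S_n$ be a closed collar of $\partial K_n$ so thin that $|F|>1$ and $\alpha\neq0$ on it. Let $d_n>0$ be a lower bound for $\int|\alpha|$ along paths crossing $R_n$.

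In Step 3, replace $f_\nu$ by $f_\nu+F^{m_\nu}$, with $m_\nu\to\infty$ sufficiently fast. The new sequence still converges to $f$ on $S_n$, and it tends to $\infty$ uniformly on $R_n$. The corrections $g_\nu$ tend to $0$ in the fixed finite-dimensional space $W$, hence uniformly on $R_n$. So in addition to (2) we can arrange that
$$|h_n|\ge1+n|\beta/\alpha|+n/d_n\qquad\text{on }R_n .$$
By (2), $|h-h_n|<1$ on $K_n$. Therefore
$$|h\alpha+s\beta|\ge(n/d_n)\,|\alpha|\qquad\text{on }R_n,\ \text{ whenever }n\ge|s| .$$
A divergent path $\sigma$ crosses $R_n$ for all large $n$. Thus $\int_\sigma|h\alpha+s\beta|\ge n$ for all large $n$. ∎

**Proof of Theorem C(b).** Use this $h$ in (1). Every null form satisfies
$$|\phi_3|^2=|\phi_1^2+\phi_2^2|\le|\phi_1|^2+|\phi_2|^2 .$$
So for $t\neq0$ the metric of $u_t$ satisfies
$$\tfrac12|\Phi_t|^2\ge|\beta_t|^2=t^2\,|h\alpha+t^{-1}\beta|^2 .$$
It is complete by Lemma 3. ∎

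**Proof of Theorem B.** Take the isotopy from $u$ to an immersion with flux $\mathfrak p$ constructed in §2, now with each of its three arcs satisfying Theorem C(b). Every immersion in it, except possibly $u_0=u$, is complete. This gives both assertions. ∎

## 5. Two remarks

**An example.** The catenoid is given by $M=\mathbb C^*$ and $(\alpha,\beta,\gamma)=(z^{-2},z^{-1},1)\,dz$. Take $h=z^2-z$. Then $h\beta$ and $h^2\alpha$ are exact, and $h\alpha$ has period $-2\pi i$. Formula (1) gives an isotopy with flux $(0,0,2\pi(1-t))$. At $t=1$ it reaches the exact triple $(z^{-2},1,z^2)\,dz$, which defines Richmond's surface.

**Higher dimensions.** The same proof gives Theorems A and B in $\mathbb R^d$ for every $d\geq3$, using $d$ shears. As in §2, a flat immersion has zero flux, and $u$ is nonflat exactly when the $\phi_j$ span a space of dimension at least two.

To change a given component of the flux of a nonflat $u$, number the coordinates so that it is the third and $\phi_1\notin\mathbb C\phi_3$. After changing the sign of the second coordinate if necessary, $\alpha\notin\mathbb C\beta$. Apply (1) and leave $\phi_4,\dots,\phi_d$ unchanged. This substitution is invertible and preserves $\sum\phi_j^2$, and the inequality $\frac12|\Phi_t|^2\ge|\beta_t|^2$ still holds.

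If $\beta\ne0$, the argument is unchanged. If $\beta=0$, obtain $h$ by applying Lemmas 1 and 3 to $\alpha$ and any form independent of it. For $t\ne0$ the forms $\alpha$ and $\beta_t=th\alpha$ are then independent, and completeness is the case $s=0$ of Lemma 3.
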